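\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\mathrm{dist}}

\title{Bayesian Persuasion with Trees of Mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender informs several receivers through a tree of mediators. Each mediator can garble what she hears and cares about the state and the actions taken below her. We characterize the sender's optimal value on every tree, extending a theorem of Arieli, Babichenko, and Sandomirskiy for a line. It is enough for the sender to recommend an action profile and for each mediator to erase the recommendations meant for other branches. An exact optimal equilibrium exists if actions are finite or mediators' utilities are additive across branches. The recommendation principle fails on a four-agent network that is not a tree. On a line with fixed numbers of states and actions, a nearly optimal $\eps$-equilibrium can be found in time polynomial in $1/\eps$ and the number of mediators; in general, this problem is PSPACE-complete.
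\end{abstract}

\section{Introduction}

In the Bayesian persuasion model of Kamenica and Gentzkow~\cite{KG}, the sender addresses the receiver herself. Arieli, Babichenko, and Sandomirskiy~\cite{ABS} placed a line of self-interested mediators between the two. Their Theorem~4.2 expresses the sender's value as a concavification under a recursively defined constraint. It concerns equilibria with a tie-breaking refinement, and it requires the mediators' indirect utilities to be continuous, which rules out the usual problems with finitely many actions.

Chains of communication often branch. A ministry briefs regional offices, each of which briefs its own local officials. A news agency supplies several outlets, each with its own audience. The authors of~\cite{ABS} ask whether their result extends to trees or more general networks. They exhibit an obstacle: even on a tree with two branches, the sender may need the mediators to garble her signal. They also ask whether the value can be approximated efficiently. This paper addresses both questions.

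We characterize the sender's value on every tree in which an agent's utility depends on the state and the actions in her subtree (Theorem~\ref{th:main}). The only garbling the sender needs is of one kind: she announces an action profile, and each mediator deletes the coordinates outside her subtree. The value is the maximum of the sender's payoff subject to one incentive constraint per edge. We use subgame perfection without a refinement and do not assume that indirect utilities are continuous. The formula always gives the limit of the values of $\eps$-equilibria. It is attained in an exact equilibrium if each mediator either has finitely many action profiles below her or has a utility that is additive across her branches. This covers every line and every tree with finite action sets.

There is a reason to drop the refinement. We show that, with two mediators, refined equilibria may not exist under the hypotheses of \cite[Theorem~4.2]{ABS}, contrary to what is stated there (Example~\ref{ex:nonexistence}). The version of that theorem for refined $\eps$-equilibria is unaffected, and we extend it to trees as well (Theorem~\ref{th:refined}). Once two paths merge, recommendations can cease to be enough (Example~\ref{ex:diamond}).

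For a line with fixed numbers of states and actions, we compute a nearly optimal $\eps$-equilibrium outcome in time polynomial in $1/\eps$ and the number $n$ of mediators (Theorem~\ref{th:alg}). Without the bound on states and actions, the problem is $\Sigma_n^p$-hard for each $n\ge1$ and PSPACE-complete when $n$ is part of the input (Theorem~\ref{th:hard}). Thus the nesting in the formula reflects the difficulty of the problem itself.

\subsection{Related work}

\paragraph{Mediated persuasion.} The closest work is~\cite{ABS}. Its one-mediator analysis is related to that of Lipnowski et al.~\cite{LMW}. Mahzoon~\cite{Mah} independently gave a recursive formula for a line with finitely many actions under tie-breaking assumptions, and showed that action recommendations suffice there. From both papers we take the observation that replacing a signal by the final outcome removes deviations and creates none. Nested vectors of recommendations appear in Mathevet and Taneva~\cite{MT}. Li and Norman~\cite{LN} study senders who add information sequentially.

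\paragraph{Games of perfect information.} Evaluating a deviation at its worst equilibrium continuation, and proving that the resulting sets are closed, goes back to Harris~\cite{Har} and Hellwig and Leininger~\cite{HL}. Their compactness and continuity hypotheses do not hold directly here. Message sets are arbitrary, and independent randomization by siblings is not preserved under weak limits. We handle this by reducing to finite messages and using purification~\cite{DWW}.

\paragraph{Persuasion over networks.} Brooks et al.~\cite{BFK}, Babichenko et al.~\cite{BTXZ}, and Zabarnyi~\cite{Zab} study information hierarchies in which transmission is not strategic. Laclau et al.~\cite{LRV} study two-way communication through strategic intermediaries.

\paragraph{Computation.} Relaxing both optimality and incentives is common in algorithmic persuasion; see, e.g., Castiglioni et al.~\cite{CCG}. The idea that each level of a hierarchy can simulate a quantifier is due to Jeroslow~\cite{Jer}, who used it for multilevel linear programs. In our reduction the agents' only instrument is garbling.

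\section{Model}

The agents are the vertices of a finite rooted tree. The root is the sender $S$, the leaves are receivers, and the other vertices are mediators. We write $C(i)$ for the set of children of $i$. A state $\omega$ is drawn from a prior $p$ on a finite set $\Omega$. Receiver $\ell$ has an action set $A_\ell$. For any agent $i$, let $A_i$ be the product of the action sets of the receivers in her subtree, and put $A=A_S$. Her utility is a function $u_i\colon\Omega\times A_i\to[0,1]$. In examples we do not normalize utilities.

The sender hears $\omega$. Every other agent hears the message of her parent, which is the same for all siblings, as in \cite[Appendix~F]{ABS}. A \emph{policy} is a Markov kernel from what an agent hears to a standard Borel set of messages of her choice; a receiver's ``message'' is her action. The agents commit to policies publicly, one at a time, in a fixed order in which parents precede children. Then the state is drawn and the policies are run with independent randomness.

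A strategy profile is an \emph{$\eps$-equilibrium} if, after every history of commitments, the agent to move cannot gain more than $\eps$ by choosing another policy. For $\eps=0$ this is subgame perfection. Let $V^\eps$ be the supremum of the sender's payoff over $\eps$-equilibria. An equilibrium is \emph{direct} if, on its path, the sender announces a profile in $A$ and every other agent $i$ outputs the projection onto $A_i$ of what she hears.

\subsection{Signals and technical assumptions}

A \emph{signal} $\sigma$ is a joint law of the state and a message, with marginal $p$ on $\Omega$. It is \emph{finite} if its message set is finite. Applying a kernel $f$ to the message gives a signal $f\sigma$, called a garbling of $\sigma$; we write $f\sigma\preceq\sigma$. An agent's \emph{input} is the signal she hears.

Let $\Gamma_i$ be the set of signals with message set $A_i$, endowed with the weak topology. Its elements are \emph{outcomes}, and we put $w_i(\gamma)=\int u_i\,\mathrm d\gamma$. For a descendant $j$ of $i$, the marginal of $\gamma\in\Gamma_i$ on $\Omega\times A_j$ is denoted by $\gamma_j$. If the children $c$ of $i$ hear a signal $\tau$ and their subtrees produce actions according to kernels $g_c$, the outcome is $(\otimes_c g_c)\tau$.

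\begin{assumption}\label{as}
Action sets are compact metric spaces. The utilities of mediators and receivers are continuous, and that of the sender is upper semicontinuous.
\end{assumption}

Every problem with finite action sets satisfies this assumption. It also covers all indirect utilities $v_i$ allowed by \cite[Assumption~2.1]{ABS}: give the receiver the action set $\Delta(\Omega)$ and a quadratic scoring rule, and put $u_i(\omega,a)=v_i(a)$.

We call mediator $i$ \emph{additive} if $u_i(\omega,a)=\sum_{c\in C(i)}u_{i,c}(\omega,a_c)$, where $a_c$ is the projection of $a$ onto $A_c$. A mediator with one child is always additive.

\section{Trees of Mediators}

\subsection{Characterization of the value}

We define sets $\N_i\subset\Gamma_i$ and, for $i\ne S$, auxiliary objects $r_i$, $t_i$, $E_i$, starting from the leaves. Below, $\tau$ is a finite signal and $\sigma$ is any signal. For a receiver, put $\N_i=\Gamma_i$ and $r_i(\tau)=\max\{w_i(\gamma)\mid\gamma\in\Gamma_i,\ \gamma\preceq\tau\}$. For other agents, put
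\begin{align}
\N_i&=\big\{\gamma\in\Gamma_i\ \big|\ \gamma_c\in E_c(\gamma)\text{ for all }c\in C(i)\big\},\label{eq:N}\\
r_i(\tau)&=\min\big\{w_i\big((\otimes_c g_c)\tau\big)\ \big|\ g_c\tau\in E_c(\tau)\text{ for all }c\in C(i)\big\}.\label{eq:r}
\end{align}
In both cases,
\begin{align*}
t_i(\sigma)&=\sup\{r_i(\tau)\mid \tau\preceq\sigma,\ \tau\text{ finite}\},\\
E_i(\sigma)&=\{\gamma\in\N_i\mid\gamma\preceq\sigma,\ w_i(\gamma)\ge t_i(\sigma)\}.
\end{align*}
Here $r_i(\tau)$ is what $i$ gets by sending $\tau$ when her descendants respond rationally and break ties against her. So $t_i(\sigma)$ is what she can secure from the input $\sigma$. Unfolding~\eqref{eq:N} gives
\[
\N_S=\big\{\gamma\in\Gamma_S\ \big|\ w_c(\gamma_c)\ge t_c(\gamma_i)\text{ for every edge }i\to c\big\}.
\]
Each agent must get at least what she could secure from the recommendations her parent passes on, including those meant for her siblings.

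\begin{theorem}\label{th:main}
For every tree satisfying Assumption~\ref{as}, the set $\N_S$ is non-empty and compact. Let
\[
V=\max_{\gamma\in\N_S}w_S(\gamma).
\]
\begin{enumerate}
\item[(a)] We have $\lim_{\eps\downarrow0}V^\eps=V$. Every maximizer is the outcome of a direct $\eps$-equilibrium for every $\eps>0$.
\item[(b)] Suppose that each mediator $i$ is additive or has finite $A_i$. Then $V^0=V$, and every maximizer is the outcome of a direct subgame perfect equilibrium.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Two properties of $t_i$ drive it. Monotonicity in the input gives the recommendation principle. Lower semicontinuity makes the constraints closed; it holds because a finite deviation is still approximately available after a small change of the input. The remaining work is to punish deviations that use infinitely many messages.

\begin{corollary}\label{cor:signals}
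If action sets are finite, there is a sender-optimal subgame perfect equilibrium in which she uses at most $|A|$ messages. In general, suppose that measurable maps round each $A_\ell$ to a finite subset $A'_\ell$ and together change no utility by more than $\eps>0$. Then the sender gets at least $V-\eps$ in a direct $\eps$-equilibrium with at most $\prod_\ell|A'_\ell|$ messages.
\end{corollary}

Neither bound grows with the number of mediators or states. The first is attained when $\Omega=A$ and everyone wants the actions to match the state.

\begin{example}
In the two-branch tree of \cite[Appendix~F]{ABS}, the optimal signal gives both mediators the belief $0$, $\frac12$, or $1$. The first mediator pools the two upper beliefs and the second pools the two lower ones. The receivers' beliefs are then $(0,\frac14)$, $(\frac34,\frac14)$, or $(\frac34,1)$. If we name the sender's three messages by these pairs, each mediator simply erases the other's coordinate. So the equilibrium that obstructs the revelation principle of~\cite{ABS} is direct in our sense.
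\end{example}

\subsection{Refined tie-breaking}

We now extend the solution concept of~\cite{ABS} to trees. Fix for each receiver a rule mapping her belief to an action. We may then identify her action with her belief, so that $A_\ell=\Delta(\Omega)$. In this subsection, utilities need only be bounded and measurable. Let each agent's messages be vectors with one coordinate for each receiver in her subtree. A mediator's \emph{default} policy erases the other coordinates of what she hears. An $\eps$-equilibrium is \emph{refined} if every mediator uses her default whenever it is an $\eps$-best reply. On a line, the default is full revelation, and this is the refinement of~\cite{ABS}.

For the sender or a mediator $i$, let $\K_i^\eps$ be the set of $\gamma\in\Gamma_i$ such that, for each $c\in C(i)$:
\begin{itemize}
\item if $c$ is a receiver, the posterior given the message of $\gamma$ almost surely equals the coordinate $c$ of that message;
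\item if $c$ is a mediator, then $\gamma_c\in\K_c^\eps$, and $w_c(\gamma_c)\ge w_c(\nu)-\eps$ for all $\nu\in\K_c^\eps$ with $\nu\preceq\gamma$.
\end{itemize}

\begin{theorem}\label{th:refined}
For every tree and $\eps>0$, the supremum of the sender's payoff over refined $\eps$-equilibria is $\sup\{w_S(\gamma)\mid\gamma\in\K_S^\eps\}$.
\end{theorem}

The proof is in Appendix~\ref{app:refined}. On a line, this is the $\eps>0$ part of \cite[Theorem~D.1]{ABS}. The next example shows that the case $\eps=0$ can fail even for continuous indirect utilities.

\begin{example}[Refined equilibria may not exist]\label{ex:nonexistence}
Consider the line $S\to M_1\to M_2\to R$ with a binary state, prior $\frac14$, and indirect utilities
\[
v_S(q)=q^2,\qquad v_{1}(q)=\big(\tfrac18-|q-\tfrac12|\big)_+,\qquad
v_{2}(q)=4\big(q-\tfrac34\big)_+-\dist\big(q,\{0,\tfrac14,\tfrac12\}\big).
\]
As in~\cite{ABS}, let $\M_2$ be the set of belief distributions that $M_2$ does not gain from garbling. Let $\M_1$ consist of those $\mu\in\M_2$ that $M_1$ weakly prefers to every contraction of $\mu$ in $\M_2$. By \cite[Lemma~C.5]{ABS}, $\mu\in\M_2$ if and only if every chord of $v_2$ between two points of the support lies weakly above $v_2$.

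For $0\le x\le\frac1{20}$, let $\mu_x$ be the distribution on $\{x,1\}$ with mean $\frac14$. The chord from $(x,-x)$ to $(1,\frac12)$ is increasing and is positive at $\frac14$. It therefore lies above $v_2$, so $\mu_x\in\M_2$. The payoff of $M_1$ under $\mu_x$ is zero.

Let $x>0$. If a contraction of $\mu_x$ gives $M_1$ a positive payoff, its support contains points $y\in(\frac38,\frac58)$ and $z\in[x,\frac14)$. Since $v_2(z)<0$ and $v_2(y)\le0=v_2(\frac14)$, this contraction is not in $\M_2$. Hence $\mu_x\in\M_1$. In contrast, $\mu_0\notin\M_1$: the uniform distribution on $\{0,\frac12\}$ lies in $\M_2$ and gives $M_1$ the payoff $\frac1{16}$.

So $\M_1$ is not closed. In a refined equilibrium the sender could induce exactly the elements of $\M_1$ with mean $\frac14$ (Lemma~\ref{lm:refined}). She can approach the payoff $\frac14$, but only $\mu_0$ attains it. She has no best reply, and no refined equilibrium exists. Theorem~\ref{th:main} does give an equilibrium with payoff $\frac14$: the argument above shows that $\mu_x$ yields an outcome in $\N_S$ for $x>0$, and $\N_S$ is closed.
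\end{example}

\subsection{Networks that are not trees}

\begin{example}[Recommendations are not enough when paths merge]\label{ex:diamond}
Two mediators hear the sender's message, $M_1$ commits before $M_2$, and a single receiver hears both mediators. The state is uniform on $\{0,1,2\}$. The receiver accepts or rejects, and rejection gives everyone $0$. In the three states, acceptance pays $(1,-1,-1)$ to the sender and the receiver, $(1,-1,2)$ to $M_1$, and $(1,2,-1)$ to $M_2$. Let $x_k$ be the probability of acceptance in state $k$. We claim that, for $0<\eps<\frac1{54}$, the sender's ideal outcome $x=(1,0,0)$ arises in an $\eps$-equilibrium, but never in one where she uses only two messages.

Let the sender and both mediators reveal the state, and let the receiver always best reply, accepting when indifferent. If $M_1$ deviates, let $M_2$ use an $\eps$-best reply that announces state $2$ whenever it occurs. One exists, because modifying a policy in this way makes $x_2=0$ and does not lower $x_0$ or $x_1$. The deviation then gives $M_1$ at most her path payoff $\frac13$. Completing the strategies by backward induction gives an $\eps$-equilibrium.

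With two messages, the ideal outcome forces states $1$ and $2$ to send the same message. Then $x_1=x_2$ in every continuation, and both mediators get $(x_0+x_1)/3$. Suppose $M_1$ stays silent. Mediator $M_2$ can recommend acceptance surely in state $0$ and with probability $\frac14$ otherwise. Following this recommendation is worth $\frac16$ to the receiver, so she follows it with probability at least $1-6\eps$. Hence silence gives $M_1$ at least $\frac5{12}(1-6\eps)-\eps>\frac13+\eps$, a contradiction.
\end{example}

\section{Computing the Value}

In this section the tree is a line with $n\ge1$ mediators, $A$ is finite, and the data are rational. By Theorem~\ref{th:main}, $V$ is the sender's value in an exact equilibrium.

\begin{theorem}\label{th:alg}
Given $\eps\in(0,1)$, one can compute the outcome $\gamma$ of a direct $\eps$-equilibrium with $w_S(\gamma)\ge V-\eps$ in time $(n|A|/\eps)^{O(|\Omega||A|)}$ times a polynomial in the input size. It can also be computed in polynomial space when $\eps$ is given in binary.
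\end{theorem}

The algorithm, given in Appendix~\ref{app:alg}, runs the recursion on a grid. The functions $t_i$ can be discontinuous, so it does not try to approximate them. It absorbs rounding errors into the incentive constraints, where they add up only polynomially in $n$.

The output satisfies $V-\eps\le w_S(\gamma)\le V^\eps$. It therefore solves the following \emph{gap problem}: given a threshold $\theta$ and $\eps>0$, distinguish $V\ge\theta$ from $V^\eps<\theta-\eps$.

\begin{theorem}\label{th:hard}
The gap problem is PSPACE-complete. For each fixed $n\ge1$ it is $\Sigma_n^p$-hard, even if $1/\eps$ is polynomially bounded. Both statements hold for instances with continuous indirect utilities.
\end{theorem}

In the reduction (Appendix~\ref{app:hard}), a bit is set by pooling a pair of states. The last mediator transmits only legal patterns of bits. Each earlier mediator wants to set her own block of variables, unless doing so provokes the next mediator to set hers.

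Some questions remain. We do not know whether part~(b) of Theorem~\ref{th:main} holds for a non-additive mediator with infinitely many action profiles below her. We do not treat utilities that depend on actions in other branches. Finally, Example~\ref{ex:diamond} shows that a characterization for general networks must involve information that is never recommended, and we do not know whether finitely many messages suffice there.

\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

We use two standard facts about a finite measure $\sigma$ on $\Omega\times X$, where $X$ is standard Borel.
\begin{itemize}
\item[(F1)] For a compact metric space $Z$, the measures $f\sigma$ obtained from kernels $f$ from $X$ to $Z$ form a weakly compact set. Indeed, this set is a continuous image of the compact set of joint laws of the posterior and a point of $Z$ in which the posterior has its given law.
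\item[(F2)] If $Z$ is finite and the marginal of $\sigma$ on $X$ is nonatomic, each such $f\sigma$ equals $h\sigma$ for a measurable map $h\colon X\to Z$~\cite{DWW}.
\end{itemize}
By definition, $\tau\preceq\sigma$ implies $t_i(\tau)\le t_i(\sigma)$. Consequently, for any signal $\tau$,
\begin{equation}\label{eq:rev}
g_c\tau\in E_c(\tau)\text{ for all }c\in C(i)\quad\Longrightarrow\quad\eta=(\otimes_cg_c)\tau\in\N_i,
\end{equation}
because $\eta\preceq\tau$ gives $t_c(\eta)\le t_c(\tau)\le w_c(\eta_c)$.

Lemma~\ref{lm:reg} shows that the recursion is well behaved. Lemma~\ref{lm:upper} gives the upper bound, and Lemmas~\ref{lm:punish} and~\ref{lm:lower} construct equilibria.

\begin{lemma}\label{lm:reg}
Every $\N_i$ is non-empty and compact. For $i\ne S$:
\begin{enumerate}
\item[(a)] $r_i$ is well defined and lower semicontinuous on signals with a given finite message set.
\item[(b)] On signals with a given compact metric message set $Z$, we have $t_i(\sigma)=\sup_f r_i(f\sigma)$, where $f$ ranges over continuous kernels from $Z$ to finite sets. In particular, $t_i$ is lower semicontinuous there.
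\item[(c)] For every $\sigma$ and $\delta>0$, some measurable map $h$ with finitely many values satisfies $t_i(h\sigma)\ge t_i(\sigma)-\delta$.
\item[(d)] $E_i(\sigma)\ne\emptyset$ for every $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction from the leaves. For a receiver, $\N_i=\Gamma_i$ is compact and $r_i(\tau)=\sum_y\max_a\sum_\omega\tau(\omega,y)u_i(\omega,a)$ is continuous. For any other agent, $\N_i$ is closed because each $\N_c$ is closed and each $t_c$ is lower semicontinuous. It is non-empty by~\eqref{eq:rev} and (d) for the children.

Let $i$ be a mediator and fix a finite message set $Y$. Consider the tuples $(\tau,(g_c)_c)$ with $g_c\in\Delta(A_c)^Y$ and $g_c\tau\in E_c(\tau)$. For the same reasons, they form a compact set with a non-empty section over each $\tau$. The objective in~\eqref{eq:r} is continuous on this set, which proves (a).

Choose a kernel $f$ into a finite set with $r_i(f\sigma)>t_i(\sigma)-\delta$. By (a), the inequality persists for all kernels close enough to $f$ in $L^1(\sigma)$. When the message set is compact metric, continuous kernels are dense, which gives (b). Kernels taking finitely many values are always dense. If $f$ is one of them, let $h$ be $f$ regarded as a map to its range. Then $f\sigma\preceq h\sigma$, which gives (c).

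Finally, $\{\gamma\in\N_i\mid\gamma\preceq\sigma\}$ is compact by (F1). For every finite $\tau\preceq\sigma$ it contains an outcome with payoff $r_i(\tau)$; for a mediator this is~\eqref{eq:rev}. A maximizer of $w_i$ on this set therefore lies in $E_i(\sigma)$.
\end{proof}

\begin{lemma}\label{lm:upper}
Let $\eps_k\ge0$ tend to $0$. For each $k$, take an $\eps_k$-equilibrium and a history at which $i$ moves, and let $\gamma^k\in\Gamma_i$ be the outcome of the continuation. If $\gamma^k\to\gamma$, then $\gamma\in\N_i$. Suppose also that $i\ne S$ and that $\rho^k\to\rho$, where $\rho^k$ is a garbling of $i$'s input at the $k$th history and all $\rho^k$ have the same compact metric message set. Then $w_i(\gamma)\ge t_i(\rho)$.
\end{lemma}
\begin{proof}
We again argue from the leaves. The outcome $\gamma^k$ is a garbling of the input of each child $c$. Applying the lemma to $c$ with $\rho^k=\gamma^k$ gives $\gamma_c\in\N_c$ and $w_c(\gamma_c)\ge t_c(\gamma)$. Hence $\gamma\in\N_i$.

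For the second claim, fix a continuous kernel $f$ into a finite set $Y$. By Lemma~\ref{lm:reg}(b), it suffices to show $w_i(\gamma)\ge r_i(f\rho)$. A receiver can obtain $r_i(f\rho^k)$, so for her this follows by passing to the limit.

A mediator can deviate and send $f\rho^k$. The resulting outcome has the form $\eta^k=(\otimes_cg_c^k)f\rho^k$ with $g_c^k\in\Delta(A_c)^Y$, and $w_i(\eta^k)\le w_i(\gamma^k)+\eps_k$. Along a subsequence, $g_c^k\to g_c$ for every $c$, so $\eta^k\to\eta=(\otimes_cg_c)f\rho$. Apply the lemma to each child, at the histories following the deviation and with the signals $f\rho^k$. This gives $g_cf\rho\in E_c(f\rho)$. Thus $r_i(f\rho)\le w_i(\eta)\le w_i(\gamma)$.
\end{proof}

\begin{lemma}\label{lm:punish}
Let $i$ be a mediator, $\tau$ any signal, and $\eps>0$. There are kernels $g_c$, $c\in C(i)$, such that
\[
g_c\tau\in\N_c,\qquad w_c(g_c\tau)\ge t_c(\tau)-\eps,\qquad w_i\big((\otimes_cg_c)\tau\big)\le t_i(\tau).
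\]
If $i$ is additive or $A_i$ is finite, the same holds for $\eps=0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:reg}(c) to each child and combine the resulting maps into one map $h$ with finitely many values. Then $t_c(h\tau)\ge t_c(\tau)-\eps$ for all $c$. Let the kernels $g'_c$ attain $r_i(h\tau)$, and put $g_c=g'_c\circ h$. Since $h$ is deterministic, $(\otimes_cg_c)\tau=(\otimes_cg'_c)h\tau$. This outcome pays $i$ the amount $r_i(h\tau)\le t_i(\tau)$.

For $\eps=0$, take kernels $g_c^k$ for $\eps=1/k$ and pass to a subsequence along which $(\otimes_cg_c^k)\tau$ converges to some $\eta$. Then $\eta_c\in\N_c$, $w_c(\eta_c)\ge t_c(\tau)$, and $w_i(\eta)\le t_i(\tau)$. By (F1), $\eta_c=g_c\tau$ for some $g_c$. If $i$ is additive, her payoff depends only on these marginals, and we are done.

If $A_i$ is finite, we show that $\eta$ itself is generated by a product kernel. Let $X_0$ be the countable set of messages that have positive probability, and let $X_1$ be its complement. Along a further subsequence, each $g_c^k$ converges pointwise on $X_0$. So the contribution of $X_0$ to the outcome converges to that of a product kernel. The contribution of $X_1$ then converges too. By (F1) and (F2), its limit is generated by a map $X_1\to A_i$, and a deterministic map is a product kernel.
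\end{proof}

\begin{lemma}\label{lm:lower}
Let $\eps>0$, or let $\eps=0$ and assume the hypothesis of Theorem~\ref{th:main}(b). Fix policies of the ancestors of an agent $i\ne S$ that give her the input $\sigma$. Let $\gamma=g\sigma\in\Gamma_i$ satisfy $w_i(\gamma)\ge t_i(\sigma)-\eps$, as well as $w_c(\gamma_c)\ge t_c(\gamma_j)-\eps$ for every edge $j\to c$ in the subtree of $i$. Then there are strategies for this subtree that depend only on ancestors' policies, are $\eps$-best replies at all subsequent histories, and on whose path $i$ plays $g$ and her descendants project.
\end{lemma}
\begin{proof}
Every policy of a receiver can be approximated in payoff by policies using finitely many actions. So none gives her more than $t_i(\sigma)$, and the claim holds at the leaves.

Let $i$ be a mediator. If she plays $g$, apply the lemma to each child with the input $\gamma$ and the projection kernel. If she plays another policy, producing $\tau\preceq\sigma$, apply the lemma to each child with the input $\tau$ and the kernel $g_c$ from Lemma~\ref{lm:punish}. The deviation then pays her at most $t_i(\tau)\le t_i(\sigma)\le w_i(\gamma)+\eps$. Policies in other branches affect neither the strategies nor the payoffs in this subtree.
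\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:signals}]
The maximum is attained because $\N_S$ is compact and $w_S$ is upper semicontinuous. Since $\Gamma_S$ is compact, Lemma~\ref{lm:upper} gives $\limsup_{\eps\downarrow0}V^\eps\le V$, and hence also $V^0\le V$.

Let $\eps$ be as in Lemma~\ref{lm:lower}. Let $\gamma\in\Gamma_S$ satisfy every edge constraint up to $\eps$, and suppose $w_S(\gamma)\ge V-\eps$. If the sender sends $\gamma$, apply Lemma~\ref{lm:lower} to her children with the projection kernels. If she sends another signal $\tau$, apply it with any kernels satisfying $g_c\tau\in E_c(\tau)$. By~\eqref{eq:rev}, she then gets at most $V$. So $\gamma$ is the outcome of a direct $\eps$-equilibrium. Taking $\gamma$ to be a maximizer proves the theorem and the first part of the corollary.

If $\gamma'$ is obtained by rounding a maximizer $\gamma$, then $\gamma'_j\preceq\gamma_j$ for all $j$. Hence $t_c(\gamma'_j)\le t_c(\gamma_j)\le w_c(\gamma_c)\le w_c(\gamma'_c)+\eps$ on every edge $j\to c$, and $w_S(\gamma')\ge V-\eps$. The previous paragraph applies to $\gamma'$.
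\end{proof}

\section{Proof of Theorem~\ref{th:refined}}\label{app:refined}

\begin{lemma}\label{lm:refined}
Let $\eps\ge0$ and suppose the mediators' strategies are those of a refined $\eps$-equilibrium. At any history where the sender or a mediator $i$ moves:
\begin{enumerate}
\item[(a)] every policy of $i$ leads to an outcome in $\K_i^\eps$;
\item[(b)] if she sends a signal $\gamma\in\K_i^\eps$, the beliefs of the receivers in her subtree almost surely equal the coordinates of her message.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue from the leaves. For (a), let $\gamma$ be the outcome; it is a garbling of $i$'s signal. If a child $c$ is a receiver, her belief is the posterior given $i$'s message and is a coordinate of the message of $\gamma$. By the tower property, it is also the posterior given the latter. If $c$ is a mediator, then $\gamma_c\in\K_c^\eps$ by (a) for $c$. She could send any $\nu\in\K_c^\eps$ with $\nu\preceq\gamma$ and, by (b) for $c$, obtain $w_c(\nu)$. So $w_c(\gamma_c)\ge w_c(\nu)-\eps$.

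For (b), the claim about a receiver child is part of the definition. A mediator child $c$ obtains the outcome $\gamma_c$ by using her default, by (b) for $c$. By (a) for $c$, any other policy leads to a garbling of $\gamma$ that lies in $\K_c^\eps$. Thus her default is an $\eps$-best reply, she uses it, and (b) for $c$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:refined}]
For $\eps>0$, backward induction provides strategies for the mediators: each uses her default if it is an $\eps$-best reply and any $\eps$-best reply otherwise. Against any such strategies, the sender can induce exactly the outcomes in $\K_S^\eps$, by Lemma~\ref{lm:refined}. Sending any of them whose payoff is within $\eps$ of the supremum completes a refined $\eps$-equilibrium.
\end{proof}

\section{Proof of Theorem~\ref{th:alg}}\label{app:alg}

Number the agents $0,\ldots,n+1$. Let $d$ be the total variation distance between outcomes. Payoffs are $1$-Lipschitz for $d$, and applying a common kernel does not increase $d$. Write $P\preceq_\alpha\sigma$ if the outcome $P$ is within $\alpha$ of an outcome that is a garbling of $\sigma$. Tolerances add when these relations are chained. Put
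\[
\delta=\frac{\eps}{4(n+2)(n+3)},\qquad\rho=(n+3)\delta.
\]
Let $G$ be the set of outcomes whose probabilities conditional on each state are multiples of $1/\lceil|A|/\delta\rceil$. Every outcome is within $\delta$ of $G$. Starting from $G_{n+1}=G$ and $\hat r_{n+1}=w_{n+1}$, define for $P\in G$
\begin{align*}
\hat t_i(\sigma)&=\max\{\hat r_i(P')\mid P'\in G,\ P'\preceq_\delta\sigma\},\\
F_i(P)&=\{Q\in G_i\mid Q\preceq_\rho P,\ w_i(Q)\ge\hat t_i(P)-\rho\},\\
G_{i-1}&=\{Q\in G\mid Q\in F_i(Q)\},\qquad\hat r_{i-1}(P)=\min_{Q\in F_i(P)}w_{i-1}(Q).
\end{align*}
The algorithm evaluates these objects on $G$ and outputs a maximizer $Q^*$ of $w_0$ on $G_0$.

\begin{lemma}\label{lm:complete}
Let $1\le i\le n+1$, let $\sigma$ be an outcome, and let $\gamma\in E_i(\sigma)$. If $P,Q\in G$ satisfy $d(P,\sigma)\le i\delta$ and $d(Q,\gamma)\le\delta$, then $Q\in F_i(P)$. In particular, $F_i(P)\ne\emptyset$.
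\end{lemma}
\begin{proof}
We use downward induction. Clearly $Q\preceq_{(i+1)\delta}P$. If $i\le n$, then $\gamma\in E_{i+1}(\gamma)$, so $Q\in F_{i+1}(Q)$ by induction. Thus $Q\in G_i$.

Let $P'\in G$ satisfy $P'\preceq_\delta P$. It is within $(i+1)\delta$ of an outcome $\tau\preceq\sigma$. For $i=n+1$, we get $\hat r_i(P')\le w_i(\tau)+(n+2)\delta\le w_i(\gamma)+(n+2)\delta$. For $i\le n$, choose $\eta\in E_{i+1}(\tau)$ with $w_i(\eta)=r_i(\tau)\le w_i(\gamma)$. By induction, a grid point within $\delta$ of $\eta$ lies in $F_{i+1}(P')$, so $\hat r_i(P')\le w_i(\gamma)+\delta$. In both cases $\hat t_i(P)\le w_i(Q)+\rho$.
\end{proof}

\begin{lemma}\label{lm:sound}
Let $0\le i\le n+1$ and $\beta_i=4(n+2-i)\rho$. Suppose $Q\in G_i$, $w_i(Q)\ge\hat t_i(\sigma)-\rho$, and $d(g\sigma,Q)\le e$. Then the game starting at $i$ with input $\sigma$ has a $(\beta_i+2e)$-equilibrium in which $i$ plays $g$ and her successors forward the message unchanged.
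\end{lemma}
\begin{proof}
The receiver cannot obtain more than $\hat t_{n+1}(\sigma)+\delta$, which proves the case $i=n+1$. Let $i\le n$. Since $Q\in F_{i+1}(Q)$, induction gives a $\beta_{i+1}$-equilibrium for the input $Q$ in which all successors forward the message. Use these strategies after $i$ plays $g$. Replacing the input $Q$ by $g\sigma$ changes every payoff by at most $e$, so they form a $(\beta_{i+1}+2e)$-equilibrium.

Suppose instead that $i$ sends $\tau\preceq\sigma$. Let $P$ attain the maximum defining $\hat t_{i+1}(\tau)$, and let $Q'\in F_{i+1}(P)$ attain $\hat r_i(P)$. Since $P\preceq_\delta\sigma$, we have $w_i(Q')\le\hat t_i(\sigma)$. Also $\hat t_{i+1}(P)\ge\hat r_{i+1}(P)=\hat t_{i+1}(\tau)$, so $w_{i+1}(Q')\ge\hat t_{i+1}(\tau)-\rho$. Finally, $Q'\preceq_{2\rho}\tau$. By induction, there is a $(\beta_{i+1}+4\rho)$-equilibrium continuation whose outcome is within $2\rho$ of $Q'$. It gives $i$ at most $\hat t_i(\sigma)+2\rho\le w_i(g\sigma)+3\rho+e$.
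\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
By Lemma~\ref{lm:complete}, $G_0$ contains a point within $\delta$ of an optimal outcome, so $w_0(Q^*)\ge V-\delta$. By that lemma and~\eqref{eq:rev}, every $F_1(P)$ contains a point within $\delta$ of $\N_S$. Hence $\hat t_0\le V+\delta$. Lemma~\ref{lm:sound}, applied with $i=0$, $e=0$, and the fully revealing input, shows that $Q^*$ is the outcome of a direct $\beta_0$-equilibrium. By our choice of $\delta$, $\beta_0=\eps$.

Each relation $Q\preceq_\alpha P$ is decided by a linear program, and $|G|=(n|A|/\eps)^{O(|\Omega||A|)}$. Storing the tables gives the time bound. Evaluating them recursively takes depth $O(n)$ and polynomial space per level.
\end{proof}

\section{Proof of Theorem~\ref{th:hard}}\label{app:hard}

Membership in PSPACE follows from Theorem~\ref{th:alg}. For hardness, let $\chi$ be a 3-CNF, with three distinct variables per clause, in blocks of variables $x^0,\ldots,x^k$. Deciding
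\begin{equation}\label{eq:qbf}
\exists x^0\,\neg\exists x^1\,\neg\cdots\neg\exists x^k\ \chi
\end{equation}
is $\Sigma^p_{k+1}$-complete for fixed $k$ and PSPACE-complete in general~\cite{Sto,Wra}. We build a line with $n=k+1$ mediators. All constants in $O(\cdot)$ are absolute.

\subsection{The instance}

An \emph{assignment of level $j$} gives values to the blocks $0,\ldots,j$; for $j=k$, it must satisfy $\chi$. Call it \emph{stable} if it has no stable extension of level $j+1$. Thus~\eqref{eq:qbf} holds if and only if there is a stable assignment of level $0$.

Encode assignments by vectors $y\in\{0,1\}^N$. Each variable has two bits, ``is true'' and ``is false,'' and there are level bits $s_1,\ldots,s_k$, with $s_j=1$ when the level is at least $j$. A vector is \emph{legal} if it encodes an assignment. Legality is expressed by clauses with two to four literals on distinct bits, which say the following:
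\begin{itemize}
\item $s_{j+1}$ implies $s_j$;
\item a variable of block $j$ has exactly one bit set if $j=0$ or $s_j=1$, and none otherwise;
\item $\chi$ holds if $k=0$ or $s_k=1$.
\end{itemize}
We add the tautology $y_b\vee\neg y_b$ for every bit $b$. For legal vectors, $y'\ge y$ means that $y'$ extends $y$.

Let $\Omega=\{1,\ldots,N\}\times\{+,-\}$, with the uniform prior. The \emph{basic} beliefs are the point masses $a_b^\pm$ at the states $(b,\pm)$ and their midpoints $m_b$. Let $Q_y$ contain $m_b$ when $y_b=1$ and both $a_b^\pm$ when $y_b=0$. Let $\mu_y$ be the unique distribution on $Q_y$ with mean $p$. For a clause $C$, let $Z_C$ contain $a_b^+$ for each literal $y_b$ of $C$ and $m_b$ for each literal $\neg y_b$. Then $y$ violates $C$ exactly when $Z_C\subset Q_y$. Let $z_C$ be the average of $Z_C$.

The basic beliefs and the points $z_C$ are called \emph{special}. They are distinct, have at most eight states in their supports, and have coordinates that are multiples of $\frac1{24}$. Let $\|\cdot\|$ be the total variation norm, and put $\delta=\frac1{200}$ and $T_x(q)=(1-\|q-x\|/\delta)_+$ for special $x$. These functions have disjoint supports. Set
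\[
H(a_b^\pm)=2,\qquad H(m_b)=1,\qquad H(z_C)=\tfrac18+\tfrac1{|Z_C|}\textstyle\sum_{x\in Z_C}H(x).
\]
The indirect utilities of the last mediator and of the agents $j=0,\ldots,k$ are to be
\[
v_n=\sum_xH(x)T_x,\qquad v_j=\sum_{x\text{ basic}}T_x-1+\lambda_j\phi_j,\qquad\phi_j=N\sum_bc_{jb}T_{m_b}.
\]
Here $c_{jb}=1$ if $b$ is the bit $s_j$, $c_{jb}=-2$ for all other level bits, and $c_{jb}=0$ otherwise. The weights $\lambda_j\in(0,1/N]$ are chosen below. Put $W_j(\mu)=\int v_j\,\mathrm d\mu$ and $D(\mu)=\int(1-\sum_{x\text{ basic}}T_x)\,\mathrm d\mu$. For $j\le k$ and distinct legal $y'\ge y$,
\begin{equation}\label{eq:moves}
W_j(\mu_{y'})-W_j(\mu_y)\ \begin{cases}=\lambda_j&\text{if $y$ has level $j-1$ and $y'$ has level $j$,}\\ \le-\lambda_j&\text{otherwise.}\end{cases}
\end{equation}

We realize these utilities with polynomially many actions. An action is a triple $(x,J,o)$, where $x$ is special, $J\subset\mathrm{supp}\,x$, and $o\in\{0,1\}$. Put $\ell=x(J)-q(J)$. At belief $q$, the receiver's expected utility is
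\[
10^4\big(2\langle x,q\rangle-\langle x,x\rangle\big)+\ell+o(\ell-\delta).
\]
An agent whose indirect utility is to be $h_0+\sum_xh(x)T_x$ gets $h_0+h(x)(1-o)(1-\ell/\delta)$. Both expressions are affine in $q$, so they define utilities state by state.

Let $R$ be the receiver's loss from this action relative to her best one, and let $L=\|q-x\|$, which is the maximum of $\ell$ over $J$. Comparing with actions that have the same $x$ gives $R\ge(L-\ell)+(L-\delta)_+$ if $o=0$ and $R\ge(\delta-L)_+$ if $o=1$. In both cases,
\[
|(1-o)(1-\ell/\delta)-T_x(q)|\le R/\delta.
\]
If $T_{x'}(q)>0$ for some $x'\ne x$, comparing with $(x',\emptyset,0)$ gives $R\ge10^4\big((\frac1{24}-\frac1{100})^2-\frac1{100^2}\big)-2\ge1$. So each agent's utility is within $O(R)$ of $v_j(q)$.

All utilities are $O(1)$, so normalizing them to $[0,1]$ affects tolerances only by a constant factor. Therefore, in an $\eps_0$-equilibrium, the sender and the mediators are $\eps$-best replying, with $\eps=O(\eps_0)$, when payoffs are measured by $W_j(\nu)$. Here and below, $\nu$ is the distribution of the receiver's belief in the continuation under discussion. We fix such an equilibrium.

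\subsection{The last mediator}

We identify signals with their belief distributions. By Blackwell's theorem~\cite{Bla}, an agent can send exactly the mean-preserving contractions of her input. Let $d$ be the Wasserstein distance associated with $\|\cdot\|$. Every $W_j$ is $O(1)$-Lipschitz for $d$. We need three elementary facts.
\begin{itemize}
\item[(G1)] If $\nu\preceq\mu$, then every $\mu'$ has a contraction within $d(\mu,\mu')$ of $\nu$. Indeed, let $U=\mathbb E[X\mid U]$ with $U\sim\nu$ and $X\sim\mu$. Couple $X'\sim\mu'$ optimally with $X$, and take the law of $\mathbb E[X'\mid U]$.
\item[(G2)] If $\mu$ has mean $p$, then $d(\mu,\mu_y)\le2\int\dist(q,Q_y)\,\mathrm d\mu$. Indeed, moving each belief to $Q_y$ shifts the mean by at most the integral. The points of $Q_y$ have disjoint supports, so the resulting weights differ from those of $\mu_y$ by exactly this shift.
\item[(G3)] If $\nu\preceq\mu$ and $d(\mu,\mu_y)+d(\nu,\mu_{y'})<\frac1{2N}$, then $y'\ge y$. Indeed, $|q(b,+)-q(b,-)|$ is convex and $2$-Lipschitz, and its integral under $\mu_y$ is $(1-y_b)/N$.
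\end{itemize}

\begin{lemma}\label{lm:checker}
Let $B$ be a sufficiently large constant multiple of $N$. In any continuation in which the last mediator follows her strategy:
\begin{enumerate}
\item[(a)] if $\xi=D(\nu)+\eps\le1/B$, then $d(\nu,\mu_y)\le B\xi$ for some legal $y$;
\item[(b)] if her input is within $e$ of $\mu_y$ and $y$ is legal, then $d(\nu,\mu_y)\le B(e+\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Move each belief to a nearest basic one. This gives $\bar\nu$ with $d(\nu,\bar\nu)\le D(\nu)$. No contraction of $\nu$ raises $W_n$ by more than $\eps$. By (G1), no contraction of $\bar\nu$ raises it by more than $O(\xi)$. Pooling a mass $\alpha$ from each point of $Z_C$ raises $W_n$ by $|Z_C|\alpha/8$. So every $Z_C$ has a point of $\bar\nu$-mass $O(\xi)$. The mean of $\bar\nu$ is within $\xi$ of $p$, so
\[
\bar\nu(a_b^\pm)+\tfrac12\bar\nu(m_b)=\tfrac1{2N}+O(\xi).
\]
By the tautology for $b$, either $m_b$ has mass $O(\xi)$, and we put $y_b=0$, or both $a_b^\pm$ do, and we put $y_b=1$. Each point of $Q_y$ has mass at least $\frac1{2N}-O(\xi)$. For large $B$, it follows that no $Z_C$ lies in $Q_y$, so $y$ is legal. The mass outside $Q_y$ is $O(N\xi)$, and (G2) gives the bound.

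(b) By (G1), $\nu$ is within $e$ of some $\nu'\preceq\mu_y$. The mediator could forward her input, so $W_n(\nu')\ge W_n(\mu_y)-O(e+\eps)$. The affine function
\[
\pi(q)=2-\sum_{b:\,y_b=1}\big(q(b,+)+q(b,-)\big)
\]
is $1$-Lipschitz, is at least $1$, and equals $H$ on $Q_y$. Hence $\int\pi\,\mathrm d\nu'=W_n(\mu_y)$. By (G2), it suffices to prove $\pi(q)-v_n(q)\ge\dist(q,Q_y)/10$ on the convex hull of $Q_y$.

This is clear if all $T_x(q)$ vanish. If $T_x(q)>0$ with $x\in Q_y$, the left side is at least $(1/\delta-1)\|q-x\|$. Suppose $T_x(q)>0$ with $x\notin Q_y$. When $y_b=1$ we have $q(b,+)=q(b,-)$, so $x$ is neither $a_b^\pm$ nor a point $z_C$ with $a_b^+\in Z_C$. One possibility is $x=m_b$ with $y_b=0$, and then $\pi(x)=H(x)+1$. The other is $x=z_C$ with $\pi\ge H$ on $Z_C$. As $y$ is legal, $Z_C$ then contains some $m_b\notin Q_y$, so $\pi(x)\ge H(x)-\frac18+\frac14$. In both cases $\pi(q)-v_n(q)\ge\frac18-\delta\ge\frac1{10}$.
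\end{proof}

\subsection{The other agents}

Enlarge $B$ so that $B\ge100N$, $|\phi_j|\le B$, and all $W_j$ and $\phi_j$ are $B$-Lipschitz. Put
\[
K=B^{3n},\qquad\lambda_j=K^{-3(n-j)},\qquad\kappa_j=B^{3(n-j)+1},
\]
and assume $\eps\le\lambda_0/K$. Note that $2B\kappa_j\le K/4$ for $j\ge1$.

We first record an estimate. Let $j\le k$, and suppose $W_j(\nu)\ge\theta-\zeta$, where $|\theta|\le B\lambda_j$ and $0\le\zeta\le\lambda_j/4$. Then $D(\nu)\le3B\lambda_j$. By Lemma~\ref{lm:checker}(a), there is a legal $y'$ with
\begin{equation}\label{eq:near}
d(\nu,\mu_{y'})\le B(D(\nu)+\eps)\le K\lambda_j.
\end{equation}
Hence $W_j(\nu)\le W_j(\mu_{y'})-D(\nu)+\lambda_jB^2(D(\nu)+\eps)$. As $\lambda_jB^2\le\frac12$, we obtain
\begin{equation}\label{eq:defect}
\tfrac12D(\nu)\le W_j(\mu_{y'})-\theta+\zeta+\eps,\qquad\text{and so}\qquad W_j(\mu_{y'})>\theta-\lambda_j.
\end{equation}

\begin{lemma}\label{lm:induction}
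In the continuation from any history at which agent $j$ moves:
\begin{enumerate}
\item[$(P_j)$] for $1\le j\le n$, if her input is within $e$ of $\mu_y$, where $y$ is stable and $e+\eps\le\lambda_j/K$, then $d(\nu,\mu_y)\le\kappa_j(e+\eps)$;
\item[$(Q_j)$] for $0\le j\le k$, if $y'$ is legal of level $j$ and $d(\nu,\mu_{y'})\le K\lambda_j$, then $y'$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
We use downward induction. Statement $(P_n)$ is Lemma~\ref{lm:checker}(b), and $(Q_k)$ holds by definition.

Suppose $(Q_j)$ fails for some $j<k$. Then $y'$ has a stable extension $y''$ of level $j+1$, and $\mu_{y''}\preceq\mu_{y'}$. The input of agent $j+1$ dominates $\nu$. By (G1), she can send a distribution within $K\lambda_j$ of $\mu_{y''}$. Since $K\lambda_j+\eps\le2K\lambda_j\le\lambda_{j+2}/K$, statement $(P_{j+2})$ applies. By~\eqref{eq:moves}, she gains at least
\[
\lambda_{j+1}-2B\kappa_{j+2}\cdot2K\lambda_j\ge\lambda_{j+1}(1-1/K)>\eps,
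\]
a contradiction.

Now consider $(P_j)$ for $j\le k$. Agent $j$ could forward her input. By $(P_{j+1})$, it follows that $W_j(\nu)\ge W_j(\mu_y)-\zeta$, with $\zeta=2B\kappa_{j+1}(e+\eps)\le\lambda_j/4$. Take $y'$ from~\eqref{eq:near}, with $\theta=W_j(\mu_y)$. By (G3), $y'\ge y$. If $y'\ne y$, then~\eqref{eq:moves} and~\eqref{eq:defect} force $y$ and $y'$ to have levels $j-1$ and $j$. By $(Q_j)$, $y'$ is stable, which contradicts the stability of $y$. So $y'=y$, and~\eqref{eq:defect} gives $D(\nu)\le2(\zeta+\eps)$. By~\eqref{eq:near}, $d(\nu,\mu_y)\le B^3\kappa_{j+1}(e+\eps)=\kappa_j(e+\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Suppose~\eqref{eq:qbf} is true, and let $y$ be stable of level $0$. An exact equilibrium exists by Theorem~\ref{th:main}. In it, sending $\mu_y$ yields $\nu=\mu_y$ by $(P_1)$ with $e=\eps=0$. Thus $V\ge W_0(\mu_y)=0$.

Suppose~\eqref{eq:qbf} is false. If $W_0(\nu)\ge-\lambda_0/4$ on the equilibrium path, apply~\eqref{eq:near} and~\eqref{eq:defect} with $\theta=0$. We get a legal $y'$ with $W_0(\mu_{y'})>-\lambda_0$, so $y'$ has level $0$. By $(Q_0)$ it is stable, a contradiction. Hence $V^{\eps_0}\le-\lambda_0/4+O(\eps_0)$.

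Taking $\eps_0$ to be a small constant multiple of $\lambda_0/K$ gives the required gap. Since $1/\eps_0=N^{O(n^2)}$, the reduction runs in polynomial time, and $1/\eps_0$ is polynomially bounded for fixed $n$.
\end{proof}

\end{document}
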